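# Ultimate precision of the control of quantum systems by noisy quantum systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum system can be steered into an unknown target state by repeated, identical interactions with controllers that carry copies of that state. Known protocols of this kind pass any noise in the controllers on to the system. Here we determine the attainable precision when each controller carries $k$ noisy copies of the target and the system is depolarised with probability $\nu$ per step. Optimised over all couplings, the stationary infidelity is of order $k^{-2}+\min\{\sqrt{\nu/k},1/k\}$, in every finite dimension and for every full-rank controller state with a nondegenerate largest eigenvalue. For weak system noise, this is of the order of the square of the error left by optimal purification of the $k$ copies. We obtain the exact leading constant whenever $\nu\gg k^{-3}$, and for qubits also at $\nu=0$. For a noiseless qubit and one or two copies we find the optimum exactly. The protocols are deterministic and keep no memory between interactions.

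## I. Introduction

Feedback holds a quantum system near a desired state in the presence of noise. In coherent feedback [1] the controller is itself a quantum system, so the loop needs neither measurements nor classical processing. In a particularly simple architecture, the system meets a stream of identically prepared controllers, one at a time and always through the same coupling. The channels that converge to a given pure state under such iteration are well understood [2,3].

Konrad, Rouillard, Kastner and Uys [4] gave a convergence criterion for this architecture and several constructions that satisfy it. One of them, the weak swap, uses a coupling that is independent of the target. The target is supplied by the controllers and may be the unknown output of a quantum computation. Convergence, however, requires controllers that hold the target exactly. With mixed controllers the weak swap acts as a homogeniser [5], and the system inherits their full error. Noisy controllers have also been studied for specific couplings [6,7]. For the flip-flop coupling of Ref. [7], the stationary purity never exceeds that of the controllers.

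The best available remedy is to let each controller carry $k$ copies and to purify them first. Optimal purification is known for qubits [8,9] and in all dimensions [10–12], and leaves an error of order $1/k$. Streaming algorithms [13–15] reach any accuracy, but they use a persistent memory and a programme that changes from step to step. Cooling protocols [16,17] achieve an error exponentially small in $k$ without a memory, but they need the eigenbasis of the controllers, which here is the unknown.

In this article we extend the target-independent control of Ref. [4] to imperfect controllers. We show that a memoryless loop can be quadratically more precise than optimal purification, and that no coupling does better.

## II. Results

We first prove two lower bounds on the stationary error, both valid for arbitrary couplings. One is a floor of order $k^{-2}$, and the other quantifies the effect of system noise. We then construct couplings that attain them. The outcome is stated in Theorem 3. Three examples give exact optima for qubits and explicit constants for depolarised controllers.

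### A. Coherent feedback control with noisy q-controllers

The system has dimension $d\ge2$. Each quantum controller (q-controller) consists of a blank ancilla and $k$ copies of
$$\rho=\sum_{j=1}^d p_j|e_j\rangle\langle e_j|,\qquad p_1>p_2\ge\dots\ge p_d>0 .$$
The spectrum is fixed and the eigenbasis is unknown. Thus $\rho=g\rho_0g^\dagger$, with $\rho_0$ diagonal and $g\in U(d)$ arbitrary. The target is $|T\rangle=|e_1\rangle$, and we write $\Pi=|T\rangle\langle T|$ and $Q=\mathbb I-\Pi$.

A fixed unitary couples the system to each q-controller in turn. Since the ancilla is unrestricted, this amounts to an arbitrary channel $\Lambda$ from the system and the $k$ copies to the system. We call $\Lambda$ the coupling. It may depend on the spectrum, on $k$ and on the noise level, but not on $g$. Before each interaction the system is depolarised, so one cycle is $\Phi_\rho\circ\mathcal N$ with
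$$\Phi_\rho(\sigma)=\Lambda(\sigma\otimes\rho^{\otimes k}),\qquad \mathcal N(\sigma)=(1-\nu)\sigma+\nu\,\mathbb I/d .$$
The residual error and its optimum are
$$\varepsilon(\Lambda)=\sup_{g,\sigma}\ \limsup_{n\to\infty}\operatorname{Tr}\!\big[Q\,(\Phi_\rho\circ\mathcal N)^n(\sigma)\big],\qquad \varepsilon^*_k(\nu)=\inf_\Lambda\varepsilon(\Lambda).$$
We assume no symmetry of $\Lambda$. Averaging over a symmetry group would not be justified, because the stationary state is not linear in $\Lambda$.

The results involve two quantities. With $q=p_d/p_1$ and $k\ge2$, the first is
$$\eta_k=\frac{\sum_{n=0}^k q^n\,n(n-1)}{\sum_{n=0}^k q^n\,(k-n)(k-n-1)} .\tag{1}$$
It satisfies $\eta_2=q^2$, and $k^2\eta_k\to2q^2/(1-q)^2$ as $k\to\infty$. For the second, put
$$a_j=\frac{p_j}{(p_1-p_j)^2},\qquad \nu'=\frac{\nu}{d(1-\nu)},\qquad h(y)=y+\frac{y^2}{\nu'},$$
and define
$$Y=\sum_{j=2}^d y_j,\qquad h(y_j)=\frac{a_j}{k},\quad y_j\ge0.\tag{2}$$
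At the endpoints, $y_j=0$ for $\nu=0$ and $y_j=a_j/k$ for $\nu=1$. We have $Y\asymp\min\{\sqrt{\nu/k},1/k\}$. Here and below, $\asymp$ and $O(\cdot)$ hide constants that depend only on the spectrum.

### B. Proof of the precision limits

The cycle always has a stationary state $\sigma$, and every such state satisfies $\operatorname{Tr}Q\sigma\le\varepsilon:=\varepsilon(\Lambda)$. Suppose $\varepsilon<1/2$. Let $1-\mu$ be the largest eigenvalue of $\sigma$, let $P=|\psi\rangle\langle\psi|$ be its eigenprojector, and put $s^2=\langle\psi|Q|\psi\rangle$. From $\sigma\le(1-\mu)P+\mu(\mathbb I-P)$ we get $1-2\varepsilon\le(1-2\mu)(1-2s^2)$, and hence
$$\mu\le\varepsilon,\qquad s^2\le\varepsilon.\tag{3}$$

Let $M_i$ be Kraus operators of $\Phi_\rho$, and let $M_i'=M_i-\langle T|M_i|T\rangle\mathbb I$. With the Hilbert–Schmidt norm, define
$$\mathcal D=\sum_i\|QM_i\Pi\|_2^2,\qquad \mathcal U=\sum_i\|\Pi M_iQ\|_2^2,\qquad \mathcal B=\sum_i\|QM_i'Q\|_2^2 .$$
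Here $\mathcal D$ is the probability of leaving the target, $\mathcal U$ is the summed probability of entering it, and $\mathcal B$ measures the remaining disturbance. A bar denotes the Haar average over $g$.

**Lemma 1.** *For $k\ge2$, every coupling satisfies $\overline{\mathcal D}\ge\eta_k\,\overline{\mathcal U}$ and $\overline{\mathcal B}\le(dk/q)\,\overline{\mathcal D}$.*

The proof is an angular-momentum calculation, given in Sec. A of the Supplementary Information (SI). A coupling could try to evade the first inequality by tilting its stationary state away from the target. The second inequality limits what it can gain.

**Theorem 1.** *For $k\ge2$ and all $\nu\in[0,1]$,*
$$\varepsilon_k^*(\nu)\ge\Big(2+\eta_k^{-1/2}+\sqrt{dk/q}\Big)^{-2}.\tag{4}$$

*Proof:* Absorbing $\mathcal N$ into $\Lambda$, we may take $\nu=0$. Put $t=\sqrt\varepsilon/(1-\varepsilon)$. If $t\ge1$, then $\varepsilon>1/4$ and (4) holds. So let $t<1$, which implies $\varepsilon<1/2$.

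Fix $g$ and a stationary state. Write $|\psi\rangle=c|T\rangle+s|\chi\rangle$, with $\chi\perp T$ and $c=\sqrt{1-s^2}$. Stationarity of $\langle\psi|\sigma|\psi\rangle$ gives $(1-\mu)\mathcal D_\psi\le\mu\,\mathcal U_\psi$, where
$$\mathcal D_\psi=\sum_i\|(\mathbb I-P)M_i'P\|_2^2,\qquad \mathcal U_\psi=\sum_i\|PM_i'(\mathbb I-P)\|_2^2 .$$

The operator $cQ-s|\chi\rangle\langle T|$ has norm at most one and annihilates $\psi$. It maps $M_i'|\psi\rangle$ to
$$c^2QM_i'|T\rangle+cs\,QM_i'|\chi\rangle-s^2\langle T|M_i'|\chi\rangle\,|\chi\rangle .$$
The triangle inequality, applied to this vector and to $\langle\psi|M_i'$, gives
$$\sqrt{\mathcal D_\psi}\ge c^2\sqrt{\mathcal D}-cs\sqrt{\mathcal B}-s^2\sqrt{\mathcal U},\qquad \sqrt{\mathcal U_\psi}\le c\sqrt{\mathcal U}+s\big(\sqrt{\mathcal D}+\sqrt{\mathcal B}\big).$$
By (3), both $s/c$ and $\sqrt{\mu/(1-\mu)}/c$ are at most $t$. Combining the three inequalities and dividing by $c^2$, we find
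$$(1-t^2)\sqrt{\mathcal D}\le(t+t^2)\big(\sqrt{\mathcal U}+\sqrt{\mathcal B}\big)\qquad\text{for every }g .$$

If $\overline{\mathcal D}=0$, then Lemma 1 and continuity make every $\Phi_\rho$ the identity, so that $\varepsilon=1$. Otherwise we take $L^2$ norms over $g$ and use Lemma 1. This gives $1/t\le1+\eta_k^{-1/2}+\sqrt{dk/q}$. Since $1/\varepsilon\le t^{-2}+2$, Eq. (4) follows. ∎

To treat system noise we use the right-logarithmic-derivative Fisher information [18],
$$I(\sigma,X)=\operatorname{Tr}(X^\dagger\sigma^{-1}X),$$
where $X$ is traceless and need not be Hermitian. It is additive on product states. It cannot increase under a channel, by the operator Schwarz inequality [19]. Marvian used these properties to limit one-shot distillation [20], and information recursions of Riccati type are familiar from filtering [21,22]. We apply them to the stationary state of the loop.

For $\nu>0$ the cycle contracts the trace distance by at least the factor $1-\nu$. The stationary state is then unique and depends smoothly on $g$.

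**Lemma 2.** *Let $\nu>0$ and let the stationary state $\sigma$ be invertible. If $\partial$ is a complex linear combination of derivatives with respect to $g$, and $X=\partial\sigma$, then*
$$\operatorname{Tr}\big[X^\dagger h(\sigma)^{-1}X\big]\le k\,I(\rho,\partial\rho).\tag{5}$$

*Proof:* Differentiate $\sigma=\Lambda(\mathcal N(\sigma)\otimes\rho^{\otimes k})$. Monotonicity and additivity give
$$I(\sigma,X)\le(1-\nu)^2I(\mathcal N(\sigma),X)+k\,I(\rho,\partial\rho).$$
For $\nu=1$ this is the claim. Otherwise, $(1-\nu)^2\mathcal N(\sigma)^{-1}\le(\sigma+\nu')^{-1}$ and $\sigma^{-1}-(\sigma+\nu')^{-1}=h(\sigma)^{-1}$. ∎

**Theorem 2.** *For all $k\ge1$ and $\nu\in[0,1]$,*
$$\varepsilon_k^*(\nu)\ge\frac{Y}{1+10Y}.\tag{6}$$

*Proof:* We may assume $\nu>0$ and $\varepsilon<1/2$. We may also assume that $\sigma$ is invertible. Indeed, mixing $\Lambda$ with the completely depolarising channel, with weight $\gamma\to0$, moves $\sigma$ by at most $2\gamma/\nu$ in trace norm.

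Let $r=\sqrt h$, which is increasing and concave, and let $E_{jl}=|j\rangle\langle l|$. For $j\ge2$, let $\partial_j$ be the left-invariant derivative on $U(d)$, extended complex-linearly, in the direction $r(y_j)E_{j1}$. Then
$$\partial_j\rho=\sqrt{a_j/k}\,(p_1-p_j)\,|e_j\rangle\langle T| .$$
For $\partial=\sum_jz_j\partial_j$ we obtain $kI(\rho,\partial\rho)=\|z\|^2$. For the conjugate derivative we obtain $kI(\rho,(\partial\rho)^\dagger)\le\|z\|^2$.

Let $W_+$ and $W_-$ be the matrices with columns $(\mathbb I-P)(\partial_j\sigma)|\psi\rangle$ and $(\mathbb I-P)(\partial_j\sigma)^\dagger|\psi\rangle$, respectively. Lemma 2 implies $\|h(\sigma)^{-1/2}W_\pm\|\le1$. The $i$th singular value of $W_\pm$ is therefore at most $r(\mu_i)$, where $\mu_1\ge\dots\ge\mu_{d-1}$ are the eigenvalues of $\sigma$ on $\psi^\perp$.

Choose the weights $w_j=1/r'(y_j)$, and set $\Omega=\sum_jw_jr(y_j)$. Since $h(y)\le yh'(y)$, we have $\Omega\le2Y$. Concavity gives $w_jr(y)\le w_jr(y_j)+y-y_j$ for all $y\ge0$. Arranging the weights in decreasing order and using $\sum_i\mu_i\le\varepsilon$, we get
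$$\Omega':=\sum_iw_i^\downarrow\, r(\mu_i)\le\Omega+\varepsilon-Y.\tag{7}$$

First-order perturbation theory gives $\partial_jP=R(\partial_j\sigma)P+P(\partial_j\sigma)R$. Here $R$ is the inverse of $1-\mu-\sigma$ on $\psi^\perp$, so $\|R\|\le(1-2\varepsilon)^{-1}$. Consequently,
$$\sum_jw_j\langle e_j|\partial_jP|T\rangle=\langle\psi|T\rangle\sum_jw_j\langle e_j|RW_+|j\rangle+\sum_jw_j\langle e_j|\psi\rangle\,\langle T|RW_-|j\rangle^* .$$
By von Neumann's trace inequality, the first term has modulus at most $\|R\|\Omega'$. The second has modulus at most $s^2\|R\|\Omega'$, because $\sum_{j\ge2}|\langle e_j|\psi\rangle|^2=s^2$ and $\|R|T\rangle\|\le s\|R\|$.

We now average over $g$. With $\tilde P=g^\dagger Pg$,
$$\partial_j\tilde P=g^\dagger(\partial_jP)g-r(y_j)[E_{j1},\tilde P],$$
and the left side has zero Haar mean. Hence
$$\overline{\langle e_j|\partial_jP|T\rangle}=r(y_j)\,\overline{\big(\tilde P_{11}-\tilde P_{jj}\big)}\ge(1-2\varepsilon)\,r(y_j).$$
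It follows that $\Omega'$, maximised over $g$, is at least $\Omega(1-2\varepsilon)^2/(1+\varepsilon)\ge(1-5\varepsilon)\Omega$. Equation (7) then yields $Y\le\varepsilon+5\varepsilon\Omega\le\varepsilon(1+10Y)$. ∎

### C. Construction of control channels

The basic coupling uses two controller registers, a probe (1) and a spare (2), together with a flag qubit $f$ prepared in $|0\rangle$. The system carries the label 0. Let $S_{ab}$ denote the swap, let $\mathsf A=(\mathbb I-S_{01})/2$, and put
$$U=e^{-i\lambda H},\qquad H=S_{02}\mathsf A\otimes|1\rangle\langle0|_f+\mathsf AS_{02}\otimes|0\rangle\langle1|_f .\tag{8}$$
With $u=\sin^2(\lambda/2)$ and $v=1-u$, the two values of the flag give the Kraus operators
$$K_0=v\,\mathbb I+uS_{01},\qquad K_1=-2i\sqrt{uv}\,S_{02}\mathsf A .$$

The system is thus compared with the probe, and is replaced by the spare if they disagree. A full-strength step of this kind occurs in the SWAPNET purifier [10]. Here the step is made weak and iterated. The damage done by a faulty probe alone is then of order $u^2$, whereas errors are corrected at order $u$.

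Suppose the joint state of probe and spare commutes with $\Pi_1+\Pi_2$. Let $\pi_m$ be the probability that exactly $m$ of the two registers are orthogonal to the target. Let $\delta$ be the probability that the probe is.

**Lemma 3.** *One interaction (8) changes the error $\operatorname{Tr}Q\sigma$ according to*
$$\varepsilon_{\rm out}\le u^2\delta+2uv\,\pi_2+\theta\,\varepsilon_{\rm in},\qquad\theta=v^2+2uv\,\pi_1 .\tag{9}$$
*For $u>0$ and $\pi_1<1$, from any initial state, the error after $n$ cycles is at most*
$$\frac{u\delta+\pi_2+\nu/u}{1-\pi_1}+\big[1-u(1-\pi_1)\big]^n .\tag{10}$$

*Proof:* The operator $\sum_aK_a^\dagger Q_0K_a$ commutes with $\Pi_0+\Pi_1+\Pi_2$. After taking the expectation over probe and spare, it therefore has no matrix elements between $T$ and $T^\perp$. Direct multiplication gives
$$\sum_a\Pi_0K_a^\dagger Q_0K_a\Pi_0=\Pi_0\big(u^2Q_1+2uv\,Q_1Q_2\big),$$
$$\sum_aQ_0K_a^\dagger\Pi_0K_aQ_0=u^2Q_0\Pi_1+2uv\,(Q_0-Q_0Q_1S_{01})\Pi_2\ \ge\ Q_0\big(u^2\Pi_1+2uv\,\Pi_1\Pi_2\big).$$
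Hence
$$\varepsilon_{\rm out}\le(u^2\delta+2uv\pi_2)(1-\varepsilon_{\rm in})+\big[1-u^2(1-\delta)-2uv\pi_0\big]\varepsilon_{\rm in},$$
which is (9). The noise adds at most $\nu$ per cycle. Iterating, and using $1-\theta\ge(u^2+2uv)(1-\pi_1)$ and $u^2+2uv\ge u$, gives (10). ∎

For perfect controllers and $\nu=0$, Eq. (9) gives exponential convergence to the exact target, as in Ref. [4].

To prepare probe and spare we use one published result [10]. For a fixed spectrum with $p_1>p_2$, there is a unitarily covariant channel that turns $\rho^{\otimes m}$ into a single state with error
$$\frac{a+o(1)}{m}\quad(m\to\infty),\qquad a=\sum_{j\ge2}a_j .\tag{11}$$
By covariance its output commutes with $\Pi$. It can be performed unitarily inside the q-controller.

**Theorem 3.** *Fix the dimension and the spectrum. Uniformly in $k\ge1$ and $\nu\in[0,1]$,*
$$\varepsilon_k^*(\nu)\asymp\frac1{k^2}+\min\Big\{\sqrt{\frac\nu k},\ \frac1k\Big\}.\tag{12}$$
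*If $k\to\infty$ and $\nu k^3\to\infty$, then*
$$\varepsilon_k^*(\nu)=(1+o(1))\,Y.\tag{13}$$

*Proof:* The lower bounds follow from Theorems 1 and 2, together with $\varepsilon_1^*\ge\varepsilon_2^*$.

For the upper bound in (12) it suffices to consider large $k$. Purify $\lfloor k/2\rfloor$ copies into the probe and as many into the spare. Then $\delta\asymp1/k$, $\pi_1\le2\delta$ and $\pi_2=\delta^2$.

- For $\nu\le\delta^3$, choose $u=\delta$. By (10) the residual error is $O(\delta^2)$.
- For $\delta^3<\nu<\delta$, choose $u=\sqrt{\nu/\delta}$. The residual error is $O(\sqrt{\nu\delta})$.
- For $\nu\ge\delta$, choose $u=1$. By (9) the error is at most $\delta$.

The upper bound in (13) uses a separate strength $u_j$ for each error direction. It is proved in Sec. B of the SI. ∎

### D. Example 1: One and two copies

Take $\nu=0$ and use two unprocessed copies as probe and spare. Letting $u\to0$ in (10) gives, in every dimension,
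$$\varepsilon_2^*(0)\le\frac{(1-p_1)^2}{p_1^2+(1-p_1)^2}.\tag{14}$$
A controller error of $10^{-2}$ is thus reduced to about $1.02\times10^{-4}$, without post-selection. The weak swap with one copy obeys
$$\varepsilon_{\rm out}=\cos^2\!\lambda\;\varepsilon_{\rm in}+\sin^2\!\lambda\;(1-p_1),\tag{15}$$
and so settles at the error $1-p_1$. For qubits, both protocols are exactly optimal.

**Theorem 4.** *For $d=2$, $\ \varepsilon_1^*(0)=p_2$ and $\varepsilon_2^*(0)=p_2^2/(p_1^2+p_2^2)$.*

*Proof:* By (14) and (15), it suffices to show $\varepsilon/(1-\varepsilon)\ge q^k$ for every coupling with $\varepsilon<1/2$.

We first show that the stationary state is unique. Two distinct stationary states would span a chord of the Bloch ball whose ends are pure stationary states. These are common eigenvectors of the Kraus operators. If they are orthogonal, one of them has error at least $1/2$. If they are not, $\sum_iM_i^\dagger M_i=\mathbb I$ forces their eigenvalues to coincide, and the channel is the identity. Both cases contradict $\varepsilon<1/2$. By uniqueness and compactness, the stationary state depends continuously on the Bloch vector $\mathbf n$ of the target.

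Let $\mathbf m(\mathbf n)$ be the direction of the stationary Bloch vector, so that $\mathbf m(\mathbf n)\cdot\mathbf n>0$. The tangential part of $\mathbf m(\mathbf n)+\mathbf m(-\mathbf n)$ is a continuous vector field on the sphere. By the hairy ball theorem it vanishes at some $\mathbf n$. There the unit vectors $\mathbf m(\mathbf n)$ and $-\mathbf m(-\mathbf n)$ have equal tangential parts and lie in the same open hemisphere, so they are equal.

The stationary states for the targets $\pm\mathbf n$ are therefore diagonal in one basis $\psi_\pm$, with $\psi_\pm$ dominant for the target $\pm\mathbf n$. For that target, let $\alpha_\pm$ and $\beta_\pm$ be the probabilities of leaving and of entering $\psi_\pm$. Stationarity and (3) give $(1-\varepsilon)\alpha_\pm\le\varepsilon\beta_\pm$, and uniqueness gives $\beta_\pm>0$. Since $\rho_{\pm\mathbf n}^{\otimes k}\ge q^k\rho_{\mp\mathbf n}^{\otimes k}$, we also have $\alpha_\pm\ge q^k\beta_\mp$. Summing over both signs proves the claim. ∎

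### E. Example 2: Many copies

Again take $\nu=0$. Let the q-controller test coherently whether its copies lie in the symmetric subspace, as in Ref. [23]. If they do, two of them serve as probe and spare. Otherwise the system is left alone, which slows the recursion (9) without changing its fixed point.

Conditioned on success, the numbers of copies in the states $e_j$, $j\ge2$, are independent geometric variables with means $x_j=p_j/(p_1-p_j)$, restricted to a sum $n\le k$. Hence
$$\frac{\pi_2}{\pi_0}=\frac{\langle n(n-1)\rangle}{\langle(k-n)(k-n-1)\rangle}.$$
As $u\to0$, the residual error in (10) tends to $\pi_2/(\pi_0+\pi_2)$. Together with Theorem 1, this gives
$$2x_d^2-o(1)\ \le\ k^2\varepsilon_k^*(0)\ \le\ \Big(\sum_{j\ge2}x_j\Big)^2+\sum_{j\ge2}x_j^2+o(1).\tag{16}$$

For a qubit the two sides agree:
$$\varepsilon_k^*(0)=(1+o(1))\,\frac{2p_2^2}{(p_1-p_2)^2k^2}.$$
In this case $\pi_2/\pi_0=\eta_k$, so Theorem 1 also shows that $\varepsilon_k^*(0)/\eta_k\to1$ as $p_2\to0$ at fixed $k\ge2$. No fixed number of copies suppresses the controller error beyond second order.

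The symmetry test succeeds with exponentially small probability, so this protocol is slow. The protocol of Theorem 3 loses only a constant factor in precision. By (10), it reaches the error $O(k^{-2})$ after $O(k\log k)$ interactions.

### F. Example 3: Depolarised controllers

Let $\rho=(1-\kappa)\Pi+\kappa\,\mathbb I/d$, so that $a_j=\kappa/[d(1-\kappa)^2]$. In the range $k^{-3}\ll\nu\ll k^{-1}$, Eq. (13) reads
$$\varepsilon_k^*(\nu)=(1+o(1))\Big(1-\frac1d\Big)\frac1{1-\kappa}\sqrt{\frac{\kappa\nu}{k}} .$$
A weak swap with optimally purified controllers has error at least $(a-o(1))/k$ at every coupling strength, by the analogue of (15). The optimal loop is better by a factor of order $(\nu k)^{-1/2}$. For $\nu\gg1/k$ we have $Y=(1+o(1))\,a/k$, and purification followed by a full swap becomes optimal.

## III. Discussion

We have determined how precisely a fixed coupling can hold a system in an unknown target state when both the system and its controllers are noisy. Theorem 3 gives the order of the optimal error for all $k$ and $\nu$, and its leading constant for $\nu\gg k^{-3}$. The lower bounds cover every memoryless coupling, including those that measure the controller and apply feedback.

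The $k^{-2}$ law is consistent with the sample complexity of purification. The loop consumes $O(k^2\log k)$ copies before it settles, which is within a logarithm of the number needed for that accuracy. It handles only $k$ of them at a time, and the system is its only memory. For a qubit with known eigenbasis, the error $q^k/(1+q^k)$ is attainable [16,17]. Theorem 4 and Eq. (16) show that ignorance of the target costs nothing relative to this value for $k\le2$, but turns exponential suppression into quadratic suppression for large $k$.

Some constants remain open. The two sides of (16) differ for $d\ge3$, and we have not determined the constant in the crossover region $\nu\asymp k^{-3}$. The floor also uses the full rank of $\rho$. Finally, we have assumed that the coupling is implemented without error, and the Hamiltonian (8) involves four registers. Whether pair interactions with faulty gates can retain the quadratic gain is a natural next question.

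# Supplementary Information

## A. Averaged transition probabilities

Here we prove Lemma 1. Let $V$ be a Stinespring isometry of $\Lambda$. Define a linear map on (system operators) $\otimes$ (controller vectors) by
$$\tilde V\big(|b\rangle\langle a|\otimes\xi\big)=(\langle a|\otimes\mathbb I)\,V\big(|b\rangle\otimes\xi\big).$$
The group $U(d)$ acts on this space by $X\otimes\xi\mapsto gXg^\dagger\otimes g^{\otimes k}\xi$. Let $K\ge0$ be the Haar average of $\tilde V^\dagger\tilde V$ under this action. Then $K$ is invariant, and
$$f(X):=\overline{\sum_i|\operatorname{Tr}(gXg^\dagger M_i)|^2}=\operatorname{Tr}\big[K\,\big(|X\rangle\!\rangle\langle\!\langle X|\otimes\rho_0^{\otimes k}\big)\big].$$
With $j,l\ge2$ throughout,
$$\overline{\mathcal D}=\sum_jf(E_{1j}),\qquad\overline{\mathcal U}=\sum_jf(E_{j1}),\qquad\overline{\mathcal B}=\sum_jf(E_{11}-E_{jj})+\sum_{j\ne l}f(E_{lj}).$$

Fix $j$, put $x=p_j/p_1\in[q,1)$, and restrict to the $SU(2)$ acting on levels $1$ and $j$. The state $\rho_0^{\otimes k}$ equals $x^{-J_z}$ times a positive invariant operator. It is therefore a positive combination of operators
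$$\sum_{n=0}^Nx^n\,\big|\tfrac N2,\tfrac N2-n\big\rangle\big\langle\tfrac N2,\tfrac N2-n\big|$$
on irreducible subspaces with $N\le k$.

The operators $E_{1j}$, $(E_{11}-E_{jj})/\sqrt2$ and $E_{j1}$ form a triplet with weights $+1$, $0$ and $-1$. Call their $f$-values $f_+$, $f_0$ and $f_-$. The product of the triplet with spin $N/2$ is multiplicity free. By Schur's lemma, the compression of $K$ to this product is a nonnegative combination of projectors on total spin.

Hence $(f_+,f_0,f_-)$ is a nonnegative combination of the rows below, each summed over $0\le n\le N$ with weight $x^n$. The entries are squared Clebsch–Gordan coefficients, up to a common factor in each row.

| Total spin | $f_+$ | $f_0$ | $f_-$ |
|---|---|---|---|
| $N/2-1$ $(N\ge2)$ | $n(n-1)$ | $2n(N-n)$ | $(N-n)(N-n-1)$ |
| $N/2$ $(N\ge1)$ | $2n(N-n+1)$ | $(N-2n)^2$ | $2(n+1)(N-n)$ |
| $N/2+1$ | $(N-n+1)(N-n+2)$ | $2(n+1)(N-n+1)$ | $(n+1)(n+2)$ |

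We show that each row satisfies
$$f_+\ge\eta_kf_-,\qquad f_0\le(k/q)f_+ .\tag{S1}$$

*First row.* The ratio $f_+/f_-$ is $\eta_N(x)$, that is, expression (1) with $N$ and $x$ in place of $k$ and $q$. It increases with $x$, because raising $x$ shifts the normalised weights to larger $n$.

It also decreases with $N$. To see this, put $m=N-2$ and $s_m=1+x+\dots+x^m$. The sequences $f_+/x^2$ and $f_-$ have the generating functions $2(1-z)^{-1}(1-xz)^{-3}$ and $2(1-xz)^{-1}(1-z)^{-3}$ in $m$. Therefore
$$\eta_N(x)=x^2\,\frac{\sum_{i=0}^m(i+1)s_{m-i}\,x^i}{\sum_{i=0}^m(i+1)s_{m-i}} .$$
The ratio $s_{m+1-i}/s_{m-i}$ increases with $i$. Raising $m$ thus shifts the weights to larger $i$, which lowers the mean of $x^i$. We conclude that $\eta_N(x)\ge\eta_k$, and also that $\eta_k\le q^2$.

Shifting the summation index gives
$$f_+=x\sum_{n<N}x^nn(n+1)\ge2x\sum_{n<N}x^nn\ge\frac xN f_0 .$$

*Second row.* The same shift gives $f_+=xf_-$, and $x\ge q^2\ge\eta_k$. For $n<N$ we have $(n+1)(N-n)\ge N$. Hence
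$$f_+\ge2xN\sum_{n<N}x^n\ge xN\sum_{n\le N}x^n\ge\frac xNf_0 .$$

*Third row.* The entries for $f_+$ and $f_-$ are exchanged by $n\to N-n$, and the weights decrease with $n$. So $f_+\ge f_-$. Termwise, $f_0\le f_++f_-$, and therefore $f_0\le2f_+\le(k/q)f_+$. This completes the proof of (S1).

For $l\ne j$, use instead the $SU(2)$ acting on levels $1$ and $l$, with $x=p_l/p_1$. Now $(E_{1j},E_{lj})$ is a doublet, and the two rows are $(n,\,N-n)$ and $(N-n+1,\,n+1)$. In the first row,
$$\sum_nx^nn\ge x\sum_{n<N}x^n\ge\frac xN\sum_nx^n(N-n).$$
In the second row the first sum dominates, again by reflection. Thus $f(E_{lj})\le(k/q)f(E_{1j})$.

Summing over $j$ and $l$ gives $\overline{\mathcal D}\ge\eta_k\overline{\mathcal U}$ and $\overline{\mathcal B}\le[2+(d-2)](k/q)\overline{\mathcal D}$. ∎

## B. Control with direction-dependent strength

Here we prove the upper bound in (13). Passing to subsequences, we may assume that $\nu k$ either diverges or stays bounded. If it diverges, then $Y=(1+o(1))a/k$, and a full swap with the state (11) attains this value. We therefore assume $\nu=O(1/k)$ and $\nu k^3\to\infty$.

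**Parameters.** Define
$$u_j=\frac{\nu'}{y_j+\nu'}=\frac{ky_j}{a_j},\qquad v_j=1-u_j,\qquad\Gamma_j=1-v_j^2 .$$
Substitution gives
$$\frac{\nu'+u_j^2a_j/k}{\Gamma_j}=y_j+\nu'.\tag{S2}$$
Put $u=kY$. Then $u_j\asymp\Gamma_j\asymp u\asymp\sqrt{\nu k}=O(1)$. Moreover, $uk\to\infty$ and $\nu'=O(Y)$.

Let $m=\lceil\sqrt{k/u}\,\rceil$, so that $m\to\infty$ and $m/k\to0$. We divide the copies into groups of sizes $k-2m$, $m$ and $m$.

**Probe.** The first group is purified by (11). By covariance, the output has the form
$$\tau=(1-\delta)\Pi+\sum_{j\ge2}\delta_j|e_j\rangle\langle e_j| .$$
It is invertible, because $\rho$ has full rank, so the support of $\tau$ does not depend on $g$. Monotonicity of $I$ in the direction $E_{j1}$ gives $(1-\delta-\delta_j)^2/\delta_j\le k/a_j$. Since $\sum_j\delta_j=(a+o(1))/k$, it follows that $\delta_j=(a_j+o(1))/k$ for each $j$.

**Spare.** The second group is purified to error $\delta'=O(1/m)$. Then $\delta\delta'=O(Y/\sqrt{uk})=o(Y)$.

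**Estimate.** The third group is used for tomography in a Haar-random frame. This gives a covariant estimate $\hat\rho$, with the known spectrum and eigenvectors $\hat e_j$, such that $\mathbb E\|\hat\rho-\rho\|\to0$. As only the resulting channel matters, this step can be carried out coherently. On system and probe, define
$$\hat G=\sum_{j\ge2}u_j\,\big|\hat e_1\hat e_j-\hat e_j\hat e_1\big\rangle\big\langle\hat e_1\hat e_j-\hat e_j\hat e_1\big| .$$
Let $G$ be the same operator built from the true eigenvectors. We have $0\le\hat G\le2$, and $\hat G$ annihilates $|TT\rangle$ for every estimate. Equal eigenvalues have equal $u_j$, so $\hat G$ is a continuous function of $\hat\rho$, and $\mathbb E\|\hat G-G\|=o(u)$.

The coupling has the Kraus operators
$$K_0=\mathbb I-\hat G,\qquad K_1=S_{02}\sqrt{\hat G(2-\hat G)} .$$

**Stationary error.** Let $L=\sum_{j\ge2}|e_j\rangle\langle e_j|/\Gamma_j$, and let $\Delta=\Phi_\rho^\dagger(L)-L$. Then $\Delta$ is the expectation, over estimate, probe and spare, of
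$$-\hat GL_0-L_0\hat G+\hat GL_0\hat G+\hat G(2-\hat G)L_2 .\tag{S3}$$
By covariance, $\Delta$ commutes with $\Pi$.

Since $\|L\|=O(1/u)$ and $\|\hat G\|=O(u)$, the operator (S3) has norm $O(1)$. Replacing $\hat G$ by $G$, and probe and spare by $\Pi$, changes $\Delta$ by $o(1)$. After these replacements, $K_0|e_jT\rangle=v_j|e_jT\rangle+u_j|Te_j\rangle$, and $\Delta$ becomes $-Q$. Hence $Q\Delta Q\le-(1-o(1))Q$.

In $\langle T|\Delta|T\rangle$ the first two terms of (S3) vanish, because $L|T\rangle=0$. Since $\hat G|TT\rangle=0$, the other two contribute only through the faulty components of the probe. The third gives $\sum_j\delta_j\,(u_j^2/\Gamma_j+o(u))$, and the fourth gives $O(u\delta)\,O(\delta'/u)$. Therefore
$$\langle T|\Delta|T\rangle=\sum_j\frac{u_j^2a_j}{k\Gamma_j}+o(Y).$$

Let $\sigma$ be the unique stationary state, to which every initial state converges, and let $\sigma'=\mathcal N(\sigma)$. Stationarity gives
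$$\operatorname{Tr}\Delta\sigma'=\operatorname{Tr}L(\sigma-\sigma')\ge-\nu'\sum_j\Gamma_j^{-1}.$$
Combining these estimates with (S2), we obtain
$$(1-o(1))\operatorname{Tr}Q\sigma'\le Y+(d-1)\nu'+o(Y).$$
Finally, $\operatorname{Tr}Q\sigma'=(1-\nu)\big[\operatorname{Tr}Q\sigma+(d-1)\nu'\big]$, where $\nu\to0$ and $\nu'=O(Y)$. Thus $\operatorname{Tr}Q\sigma\le(1+o(1))Y$. By covariance this holds uniformly in $g$. ∎
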